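\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{nosep,leftmargin=2.6em}
\setlist[enumerate]{label=\textup{(\arabic*)},ref=\arabic*}
\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}{\normalfont\bfseries\itshape}}
\makeatother

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\sH}{\overline H}
\newcommand{\Lim}{\varprojlim\nolimits}
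\newcommand{\Hom}{\operatorname{Hom}}

\title[Strong homology is not a shape invariant]{Two local compacta with the same shape\\ and different strong homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct two closed subsets of $\R^4$ which have the same shape, while their first strong homology groups are $0$ and $\Z$. In particular, shape does not determine strong shape for locally compact separable metrizable spaces. For such spaces, strong homology over a field is a shape invariant; for Polish subsets of $\R^3$, invariance fails for every nonzero coefficient group.
\end{abstract}
\maketitle

\section{Introduction and main result}

Two spaces have the same shape if their polyhedral approximations are isomorphic as inverse systems in the homotopy category, and the same strong shape if they are isomorphic in a homotopy coherent way.
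Lisica and Marde\v si\'c introduced strong homology $\sH_*$ as an exact replacement for \v Cech homology \cite{LM}; it is an invariant of strong shape \cite[Theorem~19.1]{Mar}.
Edwards and Hastings proved that compact metrizable spaces with the same shape have the same strong shape \cite{EH}, \cite[Theorem~9.19]{Mar}.
On compact Hausdorff spaces, strong homology is Steenrod homology, which is determined by \v Cech cohomology through a split universal coefficient sequence \cite{MP98,Massey}.
So the strong homology groups of a compact space depend only on its shape.

For noncompact spaces, the higher derived limits of the homology pro-groups come into play.
Marde\v si\'c and Prasolov used $\Lim^1$ to show that the continuum hypothesis makes strong homology nonadditive \cite{MP88}.
Marde\v si\'c used Mitchell's theorem on the ordinals $\omega_n$ \cite{Mitchell} to construct paracompact spaces with nonzero higher limits \cite{Mar96}.
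Bergfalk showed that the proper forcing axiom gives a nonzero $\Lim^2$ for the system of Marde\v si\'c and Prasolov \cite{Bergfalk}.
Melikhov raised the question of constructing a Polish space, or even a local compactum, whose homology pro-groups have a nonzero $\Lim^2$ \cite[discussion after Theorem~C]{Melikhov}.
Here a \emph{local compactum} is a locally compact separable metrizable space.

All these derived limits are shape invariants.
The question is whether strong homology itself is one.
We know of no earlier answer.
We show, in ZFC, that it is not.

\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item There are closed subsets $X,Y\subseteq\R^4$ with the same shape such that
\[
\sH_1(X;\Z)=0,\qquad \sH_1(Y;\Z)\cong\Z .
\]
\item There are $\sigma$-compact $G_\delta$ subsets $X,Y\subseteq\R^3$ with the same shape such that, for every abelian group $G$,
\[
\sH_1(X;G)=0,\qquad \sH_1(Y;G)\cong G .
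\]
\item Local compacta with the same shape have isomorphic strong homology groups over every field.
\end{enumerate}
\end{maintheorem}

\begin{corollary}\label{cor_strong_shape}
There are two local compacta with the same shape and different strong shapes.
\end{corollary}

The construction also answers Melikhov's question.

\begin{corollary}\label{cor_lim2}
There is a local compactum $Z$ with $\Lim^2 H_2(\mathcal N;\Z)\neq0$, where $\mathcal N$ runs over the nerves of the open covers of $Z$.
\end{corollary}

\begin{remark}
By~(3), one cannot replace $\Z$ by a field in~(1), nor make the spaces in~(2) locally compact.
The theorem concerns isomorphism classes of spaces.
It does not decide whether a map of compacta which is a shape equivalence must be a strong shape equivalence.
\end{remark}

The examples come from a space $Z$ with two points $a,b$.
The space $Z$ is approximated by simply connected ANRs, so in each approximation $a$ and $b$ are joined by a path which is unique up to homotopy.
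Shape theory therefore cannot distinguish $X=Z\cup(\text{an arc from $a$ to $b$})$ from $Y=Z\vee S^1$.
However, the homotopies between these paths cannot be chosen coherently.
The obstruction lies in $\Lim^2$, and strong homology detects it.

We obtain this $\Lim^2$ by stacking two classical $\Lim^1$ phenomena.
The first is that of the solenoid, or of the sine curve.
The second is that of the tower $\bigl(\bigoplus_{n\geq m}\Z\bigr)_m$, which occurs for spaces considered by Karimov and Repov\v s \cite[\S5]{KR} and by Melikhov \cite[\S3]{Melikhov}.
The closest earlier examples known to us are those of Alexandroff, Mishchenko and Melikhov comparing \v Cech homology with its compactly supported version; see \cite[\S3]{Melikhov}.

Section~\ref{sec_prelim} recalls resolutions and strong homology.
Section~\ref{sec_main} contains the construction and all the proofs.

\section{Preliminaries}\label{sec_prelim}

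All spaces are metrizable, $H_*$ denotes singular homology, and $\N=\{1,2,\dots\}$.

\subsection{ANRs, resolutions and shape}

We use three standard facts \cite{Hu}.
A finite-dimensional separable metrizable space is an ANR if and only if it is locally contractible.
A union of two closed ANRs whose intersection is an ANR is again an ANR.
The inclusion of a closed ANR into an ANR is a cofibration, so excision applies to such unions.

Let $\mathbf X=(X_\lambda,p_{\lambda\mu})$ be an inverse system of ANRs over a directed set, and let $p_\lambda:X\to X_\lambda$ be compatible maps.
By \cite[Chapter~I, \S6]{MS}, they form an \emph{ANR-resolution} of $X$ whenever the following conditions hold:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item every open cover of $X$ is refined by $p_\lambda^{-1}(\mathcal U)$ for some $\lambda$ and some open cover $\mathcal U$ of $X_\lambda$;
\item every open neighbourhood of $p_\lambda(X)$ in $X_\lambda$ contains $p_{\lambda\mu}(X_\mu)$ for some $\mu\geq\lambda$.
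\end{enumerate}
Two spaces have the same shape if and only if their ANR-resolutions are isomorphic as pro-objects in the homotopy category.
The pro-groups $H_q(X_\lambda;G)$ and their derived limits depend only on the shape of $X$, and can also be computed from the nerves of open covers \cite{MS,Mar}.

\begin{lemma}\label{lem_supersets}
Let $X\subseteq\Omega$, and let $(X_\lambda)$ be a decreasing directed family of ANRs with $X\subseteq X_\lambda\subseteq\Omega$.
If every open neighbourhood of $X$ in $\Omega$ contains some $X_\lambda$, then the inclusions form an ANR-resolution of $X$.
\end{lemma}

\begin{proof}
An open cover of $X$ is the trace of a family of open subsets of $\Omega$, whose union contains some $X_\lambda$.
This gives (R1).
An open neighbourhood of $X$ in $X_\lambda$ is the trace of one in $\Omega$, so (R2) follows by directedness.
\end{proof}

\subsection{Strong homology}

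Let $\mathbf C=(C_\lambda,p_{\lambda\mu})$ be an inverse system of chain complexes.
Consider the double complex with terms $\prod_{\lambda_0\leq\dots\leq\lambda_s}(C_{\lambda_0})_q$, whose differentials are that of $\mathbf C$ and
\[
(\delta c)_{\lambda_0\dots\lambda_s}
=p_{\lambda_0\lambda_1}(c_{\lambda_1\dots\lambda_s})
+\sum_{i=1}^s(-1)^i c_{\lambda_0\dots\widehat{\lambda_i}\dots\lambda_s}.
\]
Its total complex has $\prod_{s\geq0}\prod_{\lambda_0\leq\dots\leq\lambda_s}(C_{\lambda_0})_{m+s}$ in degree $m$; write $\sH_m(\mathbf C)$ for its homology.
For a system of groups, the cohomology of $\delta$ is $\Lim^s$.
We put $\Lim^s=0$ for $s<0$.

\begin{definition}[{\cite[\S\S17--19]{Mar}}]
The \emph{strong homology} of $X$ with coefficients in $G$ is
\[
\sH_m(X;G)=\sH_m\bigl((C_*(X_\lambda;G))_\lambda\bigr),
\]
where $(X_\lambda)$ is an ANR-resolution of $X$ and $C_*$ is the singular chain complex.
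\end{definition}

The result does not depend on the resolution.
The index sets in \cite{Mar} are cofinite; this is no restriction, since cofinal reindexing does not change $\sH_*$.
For systems of pairs we use relative chains, with the same notation.

\begin{lemma}\label{lem_tot}
\leavevmode
\begin{enumerate}
\item A short exact sequence $0\to\mathbf C'\to\mathbf C\to\mathbf C''\to0$ induces a long exact sequence in $\sH_*$.
\item If every $C_\lambda$ has homology only in degree $q$, then $\sH_m(\mathbf C)\cong\Lim^{q-m}H_q(C_\lambda)$, naturally in $\mathbf C$.
\item If in \textup{(1)} the terms of $\mathbf C'$ and $\mathbf C''$ have homology only in degrees $q$ and $q+1$, respectively, then the connecting maps are induced, up to sign, by the boundary maps $H_{q+1}(C''_\lambda)\to H_q(C'_\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Products are exact, which gives~(1).
If every $C_\lambda$ is acyclic, one finds a primitive of a total cycle by solving for its components in the order $s=0,1,2,\dots$.
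Hence levelwise quasi-isomorphisms preserve $\sH_*$, and~(2) follows by truncation.
For~(3), apply the naturality in~(2) to the projection of the mapping cone of $\mathbf C'\to\mathbf C$ onto $\mathbf C'[1]$.
\end{proof}

\section{The main construction}\label{sec_main}

\subsection{Outline}

Fix $d\geq2$ and an abelian group $G$.
Put $D=[-1,1]^d$ and $e=(1,0,\dots,0)$.
Until Subsection~\ref{subsec_fields}, homology has coefficients in $G$.

\paragraph{Beads.}
The input is a set $B\subseteq D$ containing $\pm e$.
Every approximation of $B$ contains a path from $-e$ to $e$, but no relative homology class survives in all the approximations.
A solenoid gives a compact example for $G=\Z$, and a sine curve gives a noncompact one for all $G$.

\paragraph{The spaces $X$ and $Y$.}
We string together shrinking copies of $B$, running from a point $b$ to a limit point $a$.
Over the $n$-th copy we erect a cylinder of height $n$, and close it with a cap.
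Together with a vertical ray over $a$, this is the space $Z$.
We attach an arc from $a$ to $b$ to get $X$, and a loop at $a$ to get $Y$.

\paragraph{The shapes agree.}
An approximation of $Z$ absorbs all but finitely many beads into a cube around $a$, and the loops in the remaining beads die in their caps.
So it is simply connected (Lemma~\ref{lem_U}), and $X$ and $Y$ have the same shape (Proposition~\ref{prop_shape}).

\paragraph{The strong homology groups differ.}
A strong $1$-cycle running along the arc would have to cross every bead.
A diagonal argument shows that it can use only finitely many caps (Lemma~\ref{lem_support}), and it cannot cross a bead without the cap.
This leads to $\sH_1(X)=0$ and $\sH_1(Y)\cong G$ (Proposition~\ref{prop_homology}).

\paragraph{Field coefficients.}
For a local compactum, the cochain complex is a homotopy limit of a tower.
Over a field it splits naturally in the coefficients, and strong homology becomes a product of derived limits (Proposition~\ref{prop_field}).

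\subsection{Two beads}

\begin{definition}\label{def_bead}
A \emph{$G$-bead} is a set $B\subseteq D$ containing $\pm e$, together with path-connected ANRs $D\supseteq P_0\supseteq P_1\supseteq\dots\supseteq B$, such that:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item every open neighbourhood of $B$ in $\R^d$ contains some $P_k$;
\item $H_q(P_k)=0$ for $q\geq2$;
\item the groups $R_k=H_1(P_k,\{\pm e\})$ map injectively to $R_0$, and their images have zero intersection.
\end{enumerate}
\end{definition}

We regard $R_k$ as a subgroup of $R_0$.
Let $\partial:R_0\to G$ be the boundary map, where $g\in G$ stands for $g[e]-g[-e]$.
Then
\[
L_k:=H_1(P_k)=R_k\cap\ker\partial .
\]

\begin{lemma}\label{lem_solenoid}
There is a compact $\Z$-bead with $d=3$.
\end{lemma}

\begin{proof}
Choose digits $\varepsilon_i\in\{0,1\}$ which are not eventually periodic.
Then the $2$-adic integer $\alpha=\sum_{i\geq0}\varepsilon_i2^i$ is not rational.

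Put $P_{-1}=D$.
We construct polygonal arcs $\sigma_k,\sigma_k'\subseteq P_{k-1}$ from $-e$ to $e$ which meet only in their endpoints, and let $P_k$ be a regular neighbourhood of $\sigma_k\cup\sigma_k'$ in $P_{k-1}$.
Thus $P_k$ is a compact PL $3$-manifold which deformation retracts onto this circle \cite[Chapter~3]{RS}.
The group $R_k$ is free on $s_k=[\sigma_k]$ and $\ell_k=[\sigma_k']-[\sigma_k]$.

The first two arcs are arbitrary.
Every class $s_k+j\ell_k$ is represented by a path in $P_k$.
By general position in dimension three, we can therefore choose the next two arcs so that
\[
s_{k+1}=s_k+\varepsilon_k\ell_k,\qquad \ell_{k+1}=2\ell_k .
\]
Put $B=\bigcap_kP_k$.
Condition (B1) holds by compactness, (B2) is clear, and $R_k\to R_0$ is injective.
An element $gs_0+h\ell_0$ lies in $R_k$ exactly when $h\equiv g\sum_{i<k}\varepsilon_i2^i\pmod{2^k}$.
If this holds for all $k$, then $h=g\alpha$, so $g=h=0$.
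\end{proof}

\begin{lemma}\label{lem_sine}
For $d=2$ there is a bead $(B,(P_k))$ which is a $G$-bead for every $G$, and for which $B$ and $\overline B\setminus B$ are $\sigma$-compact.
\end{lemma}

\begin{proof}
For $m\geq0$, put $x_m=(1-2^{1-m},0)$.
Let $v_m$ be the point at height $1$ above the midpoint of $[x_m,x_{m+1}]$, and let $\tau_m=[x_m,v_m]\cup[v_m,x_{m+1}]$.
Set
\[
B=\{e\}\cup\bigcup_{m\geq0}\tau_m,\qquad P_k=B\cup[x_k,e].
\]
Then $\overline B\setminus B=\{1\}\times(0,1]$, and (B1) is clear.

Let $P_k^\circ=P_k\setminus\{v_m\mid m\geq k\}$.
Slide each point of $\tau_m\setminus\{v_m\}$, for $m\geq k$, down its side of $\tau_m$.
This deformation retracts $P_k^\circ$ onto the arc $\tau_0\cup\dots\cup\tau_{k-1}\cup[x_k,e]$, and points near $e$ stay near $e$.
Hence $P_k^\circ$ is contractible, and $P_k$ is locally contractible at $e$.
Elsewhere $P_k$ is locally a finite graph, so it is an ANR.

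The points $v_m$ form a closed discrete subset of $P_k$.
By excision, $H_*(P_k,P_k^\circ)$ is $\bigoplus_{m\geq k}G$ in degree $1$, and zero otherwise.
This gives (B2), and an isomorphism
\[
R_k\xrightarrow{\ \sim\ }G\oplus\bigoplus_{m\geq k}G,\qquad r\longmapsto\bigl(\partial r,(\deg_mr)_{m\geq k}\bigr),
\]
where $\deg_m$ is the local degree at $v_m$, with $\tau_m$ oriented from left to right.
In particular $R_k\to R_0$ is injective.
For $m<k$, the point $v_m$ separates $-e$ from $e$ in $P_k$, so $\deg_mr=\partial r$ for all $r\in R_k$.
An element of $\bigcap_kR_k$ thus has $\deg_mr=\partial r$ for every $m$.
Almost all these degrees vanish, so $r=0$.
\end{proof}

\subsection{Constructing \texorpdfstring{$X$ and $Y$}{X and Y} from a bead}

Fix a $G$-bead.
For $n\in\N$, put
\[
\phi_n(x)=4^{-n}(x+3e),\qquad D_n=\phi_n(D),\qquad E_n=4^{1-n}D,\qquad J_n=[\phi_{n+1}(e),\phi_n(-e)].
\]
The cubes $D_n$ are pairwise disjoint and converge to $0$, and the segment $J_n$ joins $D_{n+1}$ to $D_n$.
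The cube $E_m$ contains $D_n$ and $J_n$ for $n\geq m$, and is disjoint from $D_n$ for $n<m$.

Identify $\R^d$ with $\R^d\times\{0\}\subseteq\R^{d+1}$, and call the last coordinate the \emph{height}.
Define
\[
Z=\bigl(\{0\}\times[0,\infty)\bigr)\ \cup\ \bigcup_{n\in\N}\Bigl(J_n\cup\bigl(\phi_n(B)\times[0,n]\bigr)\cup\bigl(D_n\times\{n\}\bigr)\Bigr).
\]
It contains $a=0$ and $b=e=\phi_1(e)$.
Choose a polygonal arc $A$ from $a$ to $b$, and a polygonal circle $A'$ through $a$, whose other points have negative height.
Put
\[
X=Z\cup A,\qquad Y=Z\cup A'.
\]

\begin{lemma}\label{lem_descriptive}
If $B$ is compact, then $X$, $Y$ and $Z$ are closed in $\R^{d+1}$.
If $B$ and $\overline B\setminus B$ are $\sigma$-compact, then they are $\sigma$-compact $G_\delta$ sets.
\end{lemma}

\begin{proof}
The pieces indexed by $n$ accumulate only on the vertical ray, which gives the first assertion.
In the second case, the three sets are clearly $\sigma$-compact.
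Each is obtained from the closed set built from $\overline B$ by removing the $\sigma$-compact set $\bigcup_n\phi_n(\overline B\setminus B)\times[0,n)$.
\end{proof}

Let $\Lambda$ be the set of pairs $\lambda=(N_\lambda,f_\lambda)=(N,f)$, where $N:\N\to\N$ is nondecreasing with $N(j)>j$ for all $j$, and $f:\N\to\N\cup\{0\}$ is arbitrary.
Order $\Lambda$ pointwise.
It is directed, and has a least element $o$, with $f_o=0$.
For $\lambda=(N,f)$, put
\begin{gather*}
P_{\lambda,n}=\phi_n(P_{f(n)}),\qquad
\Delta_{\lambda,n}=\bigl(P_{\lambda,n}\times[0,n]\bigr)\cup\bigl(D_n\times\{n\}\bigr),\\
T_\lambda=\bigcup_{j\in\N}E_{N(j)}\times[j-1,j],\qquad
U_\lambda=T_\lambda\cup\bigcup_{n\in\N}(J_n\cup\Delta_{\lambda,n}).
\end{gather*}
The sets $U_\lambda$ contain $Z$ and decrease with $\lambda$.
The slice of $U_\lambda$ at height $0$ is
\[
Q_\lambda=E_{N(1)}\cup\bigcup_{n<N(1)}(J_n\cup P_{\lambda,n}).
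\]
Finally, put $X_\lambda=U_\lambda\cup A$ and $Y_\lambda=U_\lambda\cup A'$.

\begin{lemma}\label{lem_resolution}
The systems $(U_\lambda)$, $(X_\lambda)$ and $(Y_\lambda)$ are ANR-resolutions of $Z$, $X$ and $Y$.
\end{lemma}

\begin{proof}
At every height in $(j-1,j)$, the slice of $U_\lambda$ is
\[
E_{N(j)}\cup\bigcup_{j\leq n<N(j)}P_{\lambda,n}.
\]
At height $j$, it is the union of this set with $D_j$.
These slices, and $Q_\lambda$, are finite unions of relatively closed ANRs with finite pairwise intersections, so they are ANRs.
The slice at any height $t$ contains the slices at nearby heights.
Hence the trace on $U_\lambda$ of a small open box centred at height $t$ deformation retracts vertically into the slice at height $t$.
It follows that $U_\lambda$ is locally contractible.
So $U_\lambda$, $X_\lambda$ and $Y_\lambda$ are ANRs.

Let $O\subseteq\R^{d+1}$ be an open neighbourhood of $Z$.
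By compactness of $\{0\}\times[j-1,j]$, we can choose $N$ with $E_{N(j)}\times[j-1,j]\subseteq O$ for all $j$.
For each $n$, the set
\[
\{x\in\R^d\mid\{\phi_n(x)\}\times[0,n]\subseteq O\}
\]
is open and contains $B$.
By (B1), it contains some $P_{f(n)}$.
Then $U_{(N,f)}\subseteq O$, and Lemma~\ref{lem_supersets} applies to all three systems.
\end{proof}

\subsection{The shapes of \texorpdfstring{$X$ and $Y$}{X and Y} agree}

Put
\[
M_\lambda=\bigoplus_{n\in\N}L_{f_\lambda(n)}\subseteq M_o .
\]

\begin{lemma}\label{lem_U}
For every $\lambda=(N,f)$, the following hold.
\begin{enumerate}
\item The space $U_\lambda$ is simply connected.
\item One has $H_2(U_\lambda,Q_\lambda)\cong M_\lambda$, naturally in $\lambda$, and the other relative groups vanish. The boundary map is induced by the inclusions $P_{\lambda,n}\subseteq Q_\lambda$.
\item One has $H_2(U_\lambda)\cong\bigoplus_{n\geq N(1)}L_{f(n)}$, and the other reduced homology groups vanish.
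\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_n$ be the number of $j\in\N$ with $N(j)\leq n$.
Then $h_n\leq n-1$ and $h_n\to\infty$, and $T_\lambda$ does not meet $D_n\times(h_n,\infty)$.
Set
\[
O=U_\lambda\setminus\bigcup_n\bigl(D_n\times[h_n+\tfrac12,\infty)\bigr),\qquad
O_n=U_\lambda\cap\bigl(D_n\times(h_n,\infty)\bigr).
\]
The set $O$ is open in $U_\lambda$, because we remove a locally finite family of closed sets.
Above height $h_n$, the set $U_\lambda$ lies over $E_{n+1}\cup D_1\cup\dots\cup D_n$, so $O_n$ is also open.
These sets cover $U_\lambda$, the $O_n$ are pairwise disjoint, and
\[
O_n=\bigl(P_{\lambda,n}\times(h_n,n]\bigr)\cup\bigl(D_n\times\{n\}\bigr),\qquad
O\cap O_n=P_{\lambda,n}\times(h_n,h_n+\tfrac12).
\]
The set $O$ deformation retracts downwards onto $Q_\lambda$.
Both $O_n$ and $\Delta_{\lambda,n}$ deformation retract upwards onto the cube $D_n\times\{n\}$.

(1) Attach the $O_n$ to $O$ one at a time.
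By van Kampen's theorem and compactness of loops, $\pi_1(Q_\lambda)\to\pi_1(U_\lambda)$ is onto and kills the loops in every $P_{\lambda,n}$.
But $Q_\lambda$ is a chain consisting of a cube and the $P_{\lambda,n}$ with $n<N(1)$, joined by segments.
So its fundamental group is the free product of those of these $P_{\lambda,n}$.

(2) Excision gives
\[
H_*(U_\lambda,Q_\lambda)\cong H_*(U_\lambda,O)\cong\bigoplus_nH_*(O_n,O\cap O_n).
\]
The pairs $(O_n,O\cap O_n)$ and $(\Delta_{\lambda,n},P_{\lambda,n})$ both include into $(\Delta_{\lambda,n},O\cap\Delta_{\lambda,n})$ by homology isomorphisms.
Hence the inclusions, which are natural in $\lambda$, induce an isomorphism
\[
\bigoplus_nH_q(\Delta_{\lambda,n},P_{\lambda,n})\xrightarrow{\ \sim\ }H_q(U_\lambda,Q_\lambda).
\]
The $n$-th summand is $\widetilde H_{q-1}(P_{f(n)})$, and (B2) finishes the proof.

(3) The only reduced homology group of $Q_\lambda$ is $H_1(Q_\lambda)=\bigoplus_{n<N(1)}L_{f(n)}$.
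The boundary map from $M_\lambda$ is the projection, so the assertion follows from~(2).
\end{proof}

\begin{proposition}\label{prop_shape}
The spaces $X$ and $Y$ have the same shape.
\end{proposition}

\begin{proof}
Choose a path $\gamma_\lambda$ from $a$ to $b$ in $U_\lambda$.
Let $u_\lambda:X_\lambda\to Y_\lambda$ be the identity on $U_\lambda$, and let it send $A$ to the loop $A'$ followed by $\gamma_\lambda$.
It is a homotopy equivalence: an inverse is the identity on $U_\lambda$ and sends $A'$ to $A$ followed by $\gamma_\lambda^{-1}$.

For $\lambda\leq\mu$, the paths $\gamma_\lambda$ and $\gamma_\mu$ are homotopic in $U_\lambda$ relative to their endpoints, by Lemma~\ref{lem_U}(1).
Hence the maps $u_\lambda$ commute with the inclusions up to homotopy.
They form an isomorphism of inverse systems in the homotopy category, and Lemma~\ref{lem_resolution} gives the result.
\end{proof}

\subsection{Detecting the difference via strong homology}

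We compare $X_\lambda$ with the closed string $S_\lambda=Q_\lambda\cup A$.

\begin{lemma}\label{lem_S}
The only reduced homology group of $S_\lambda$ is
\[
H_1(S_\lambda)\cong\Bigl\{(r_n)\in\prod_{n<N_\lambda(1)}R_{f_\lambda(n)}\ \Bigm|\ \partial r_n\text{ is independent of }n\Bigr\}.
\]
For $\lambda\leq\mu$, the bonding map forgets the coordinates $n\geq N_\lambda(1)$.
Moreover, $\Lim H_1(S_\lambda)=0$.
\end{lemma}

\begin{proof}
Let $I_\lambda$ be the union of $A$, $E_{N(1)}$ and the segments $J_n$ with $n<N(1)$.
Its components are contractible, and they join the sets $P_{\lambda,n}$, for $n<N(1)$, in a cycle.
By excision, $H_*(S_\lambda,I_\lambda)$ is $\prod_{n<N(1)}R_{f(n)}$ in degree $1$, and zero otherwise.
The kernel of the boundary map to $H_0(I_\lambda)$ is the displayed group.
The bonding maps are as stated, since $I_\lambda$ contains $I_\mu$ and all $P_{\mu,n}$ with $n\geq N_\lambda(1)$.
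Each coordinate of an element of the limit lies in $\bigcap_kR_k$, which is zero by (B3).
\end{proof}

By excision and Lemma~\ref{lem_U}(2), the only homology group of the pair $(X_\lambda,S_\lambda)$ is $M_\lambda$, in degree $2$.
Its boundary map is
\[
\beta:M_\lambda\longrightarrow H_1(S_\lambda),\qquad (y_n)_{n\in\N}\longmapsto(y_n)_{n<N_\lambda(1)}.
\]

\begin{lemma}\label{lem_support}
Let $y_\lambda=(y_{\lambda,n})_n\in M_o$, for $\lambda\in\Lambda$, satisfy $y_\mu-y_\lambda\in M_\lambda$ whenever $\lambda\leq\mu$.
Then there is an $m$ such that $y_{\lambda,n}\in L_{f_\lambda(n)}$ for all $\lambda$ and all $n\geq m$.
\end{lemma}

\begin{proof}
Otherwise there are $n_1<n_2<\cdots$ and $\lambda_i\in\Lambda$ such that $y_{\lambda_i,n_i}\notin L_{k_i}$, where $k_i=f_{\lambda_i}(n_i)$.
Choose $\mu$ with $f_\mu(n_i)=k_i$ for all $i$.
Comparing $\mu$ and $\lambda_i$ with a common upper bound gives
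\[
y_{\mu,n_i}\equiv y_{\lambda_i,n_i}\pmod{L_{k_i}}.
\]
So $y_{\mu,n_i}\neq0$ for every $i$.
This is impossible, since $M_o$ is a direct sum.
\end{proof}

\begin{lemma}\label{lem_injective}
The map $\beta_*:\Lim^1M_\lambda\to\Lim^1H_1(S_\lambda)$ is injective.
\end{lemma}

\begin{proof}
Let $(c_{\lambda\mu})$ be a $1$-cocycle with $c_{\lambda\mu}\in M_\lambda$, and put $y_\lambda=c_{o\lambda}$.
The cocycle identity gives $c_{\lambda\mu}=y_\mu-y_\lambda$.
Take $m$ as in Lemma~\ref{lem_support}.

Suppose that $\beta(c)$ is a coboundary.
Then there are elements $(r_{\lambda,n})_n\in H_1(S_\lambda)$ with
\[
r_{\mu,n}-r_{\lambda,n}=y_{\mu,n}-y_{\lambda,n}\qquad(\lambda\leq\mu,\ n<N_\lambda(1)).
\]
For fixed $n$, the indices $\lambda$ with $N_\lambda(1)>n$ form a directed set.
Hence
\[
\rho_n=r_{\lambda,n}-y_{\lambda,n}\in R_0
\]
does not depend on the choice of such a $\lambda$.
Since $\partial\rho_n=\partial r_{\lambda,n}$, Lemma~\ref{lem_S} shows that $\partial\rho_n$ is independent of $n$.

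For $n\geq m$, both $r_{\lambda,n}$ and $y_{\lambda,n}$ lie in $R_{f_\lambda(n)}$, and $f_\lambda(n)$ can be arbitrarily large.
So $\rho_n=0$ by (B3).
It follows that $\partial\rho_n=0$ for every $n$.
Thus $\rho=(\rho_n)_n$ belongs to $M_o$.

Put $z_\lambda=y_\lambda+\rho$.
Given $\lambda$ and $n$, choose $\mu\geq\lambda$ with $N_\mu(1)>n$.
Then
\[
z_{\mu,n}=r_{\mu,n}\in R_{f_\mu(n)}\cap\ker\partial\subseteq L_{f_\lambda(n)},
\qquad
z_{\mu,n}-z_{\lambda,n}\in L_{f_\lambda(n)}.
\]
Hence $z_\lambda\in M_\lambda$, and $c_{\lambda\mu}=z_\mu-z_\lambda$ is a coboundary.
\end{proof}

\begin{proposition}\label{prop_homology}
One has $\sH_1(X)=0$ and $\sH_1(Y)\cong G$.
Moreover, $G$ embeds in $\Lim^2H_2(U_\lambda)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem_tot} to the triples $(X_\lambda,S_\lambda,\{a\})$.
This gives an exact sequence
\[
\Lim H_1(S_\lambda)\longrightarrow\sH_1(X)\longrightarrow\Lim^1M_\lambda\xrightarrow{\ \pm\beta_*\ }\Lim^1H_1(S_\lambda).
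\]
By Lemmas~\ref{lem_S} and~\ref{lem_injective}, $\sH_1(X)=0$.

The homology of the pairs $(X_\lambda,U_\lambda)$ is the constant system $G$ in degree $1$, and the same holds for $(Y_\lambda,U_\lambda)$.
A constant system over a directed set has no higher limits.
The triples $(X_\lambda,U_\lambda,\{a\})$ and Lemma~\ref{lem_U}(3) therefore give an exact sequence
\[
0\longrightarrow\sH_1(Z)\longrightarrow\sH_1(X)\longrightarrow G\longrightarrow\Lim^2H_2(U_\lambda).
\]
So $\sH_1(Z)=0$, and the last map is injective.
The corresponding sequence for $Y$ shows that $\sH_1(Y)\to G$ is injective.
It is onto, because every $Y_\lambda$ contains the circle $A'$.
\end{proof}

\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)} of the Main Theorem, and of the corollaries]
Apply Lemma~\ref{lem_descriptive} and Propositions~\ref{prop_shape} and~\ref{prop_homology} to the beads of Lemmas~\ref{lem_solenoid} and~\ref{lem_sine}.
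This gives~(1) and~(2), respectively.
Corollary~\ref{cor_strong_shape} follows from~(1), since strong homology is a strong shape invariant.
For Corollary~\ref{cor_lim2}, take the space $Z$ built from the compact bead.
\end{proof}

\subsection{Field coefficients on local compacta}\label{subsec_fields}

Let $\Bbbk$ be a field, and let $X$ now be an arbitrary local compactum.
Embed $X$ as a closed subset of a normed space $\Omega$.
By Lemma~\ref{lem_supersets}, its open neighbourhoods $X_\lambda$ form an ANR-resolution.

Let $\mathcal V$ be a skeleton of the category of $\Bbbk$-vector spaces of dimension at most $\kappa$, where $\kappa$ is infinite and bounds the dimensions of all $C_q(X_\lambda;\Bbbk)$.
Let $\mathcal A$ be the abelian category of $\Bbbk$-linear functors from $\mathcal V$ to vector spaces, and let $\mathrm{Id}\in\mathcal A$ be the inclusion.
For an inverse system $\mathbf C$ of chain complexes in $\mathcal V$, consider the cochain complex
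\[
\Phi(\mathbf C)=\varinjlim_\lambda\Hom_\Bbbk(C_\lambda,-)
\]
in $\mathcal A$.
Call an object of the derived category $\mathbf D(\mathcal A)$ \emph{split} if it is isomorphic to the direct sum of its shifted cohomology objects.

\begin{lemma}\label{lem_representing}
One has $\sH_m(\mathbf C)\cong\Hom_{\mathbf D(\mathcal A)}(\Phi(\mathbf C),\mathrm{Id}[-m])$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the direct sum total complex of the bar construction with terms
\[
\bigoplus_{\lambda_0\leq\dots\leq\lambda_s}\Hom_\Bbbk(C_{\lambda_0},-)\qquad(s\geq0).
\]
The index set is directed, so $\Pi\to\Phi(\mathbf C)$ is a quasi-isomorphism.

Representable functors are projective in $\mathcal A$.
Each $C_\lambda$ is the direct sum of its homology and a contractible complex, so $\Hom_\Bbbk(C_\lambda,-)$ is K-projective in the sense of \cite{Spaltenstein}.
The filtration of $\Pi$ by $s$ is exhaustive and degreewise split, and its quotients are sums of shifts of such complexes.
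Hence $\Pi$ is K-projective.
By the Yoneda lemma, $\Hom_{\mathcal A}(\Pi,\mathrm{Id})$ is the total complex defining $\sH_*(\mathbf C)$.
\end{proof}

For a tower $W=(W_1\leftarrow W_2\leftarrow\cdots)$ of cochain complexes over $\Bbbk$, define a complex in $\mathcal A$ by
\[
\Psi(W)(V)=\operatorname{Cone}\Bigl(1-\mathrm{shift}:\prod_j(W_j\otimes V)\longrightarrow\prod_j(W_j\otimes V)\Bigr)[-1].
\]
The functor $\Psi$ is exact.
For a tower of vector spaces, the cohomology of $\Psi(W)(V)$ is $\Lim(W_j\otimes V)$ in degree $0$ and $\Lim^1(W_j\otimes V)$ in degree $1$.

\begin{lemma}\label{lem_tower}
If $W$ is concentrated in nonnegative degrees, then $\Psi(W)$ is split.
\end{lemma}

\begin{proof}
The right adjoint of evaluation at $j$ sends a vector space to the tower which is zero below $j$ and constant from $j$ on.
Such towers are injective objects.
A tower of vector spaces with surjective bonding maps is a product of them, so it is injective too.
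Every tower embeds in a surjective one, and quotients of surjective towers are surjective.
Hence the category of towers of vector spaces is hereditary, and $W$ is quasi-isomorphic to the direct sum of its shifted cohomology towers.
This sum is finite in each degree, so we may assume that $W$ is a tower of vector spaces.

Let $W_j'$ be the image of $\Lim W$ in $W_j$.
The tower $W'$ is surjective, hence injective, so $W\cong W'\oplus W''$.
Since $\Lim W'=\Lim W$, one has $\Lim W''=0$.
Applying linear functionals on $V$ gives $\Lim(W_j''\otimes V)=0$ for every $V$.
Also $\Lim^1(W_j'\otimes V)=0$, by surjectivity.
Thus $\Psi(W')$ has cohomology only in degree $0$, and $\Psi(W'')$ only in degree $1$.
\end{proof}

The next proof is a cochain-level form of the usual $\Lim^1$ sequence for the cohomology of a local compactum, due to Petkova; see \cite[\S2]{Melikhov}.

\begin{lemma}\label{lem_split}
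For $\mathbf C=(C_*(X_\lambda;\Bbbk))_\lambda$, the complex $\Phi(\mathbf C)$ is split.
\end{lemma}

\begin{proof}
Let $\mathcal S_V$ be the sheafification, on $\Omega$, of the singular cochain complex with values in $V$.
We use the following facts \cite[Chapters~I--III]{Bredon}.
The complex $\mathcal S_V$ is a soft resolution of the constant sheaf $V$.
For open $O\subseteq\Omega$, the map $C^*(O;V)\to\Gamma(O,\mathcal S_V)$ is a quasi-isomorphism.
Sections over a closed subset are the direct limit of the sections over its open neighbourhoods.
We obtain a quasi-isomorphism
\[
\Phi(\mathbf C)(V)=\varinjlim_\lambda C^*(X_\lambda;V)\longrightarrow\Gamma(X,\mathcal S_V).
\]

Choose compact sets $K_1\subseteq K_2\subseteq\cdots$ whose interiors in $X$ cover $X$.
Then $\Gamma(X,\mathcal S_V)=\Lim_j\Gamma(K_j,\mathcal S_V)$, and the bonding maps are surjective by softness.
So this limit maps quasi-isomorphically to the shifted cone of $1-\mathrm{shift}$ on $\prod_j\Gamma(K_j,\mathcal S_V)$.

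Put $W_j=\Gamma(K_j,\mathcal S_\Bbbk)$.
The sheaf cohomology of a compact space commutes with direct sums, so $W_j\otimes V\to\Gamma(K_j,\mathcal S_V)$ is a quasi-isomorphism.
All these maps are natural in $V$.
Hence $\Phi(\mathbf C)\cong\Psi(W)$ in $\mathbf D(\mathcal A)$, and Lemma~\ref{lem_tower} applies.
\end{proof}

\begin{proposition}\label{prop_field}
For every local compactum $X$, field $\Bbbk$ and integer $m$,
\[
\sH_m(X;\Bbbk)\cong\prod_{q\geq0}\Lim^{q-m}H_q(X_\lambda;\Bbbk).
\]
\end{proposition}

\begin{proof}
Let $\mathbf H_q$ be the system $(H_q(X_\lambda;\Bbbk))_\lambda$, placed in chain degree $q$.
The $q$-th cohomology object of $\Phi(\mathbf C)$ is $\varinjlim_\lambda\Hom_\Bbbk(H_q(X_\lambda;\Bbbk),-)$.
So Lemma~\ref{lem_split} gives $\Phi(\mathbf C)\cong\bigoplus_q\Phi(\mathbf H_q)$.
By Lemma~\ref{lem_representing},
\[
\sH_m(X;\Bbbk)\cong\prod_q\sH_m(\mathbf H_q),
\]
and Lemma~\ref{lem_tot}(2) identifies the factors.
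\end{proof}

The right-hand side in Proposition~\ref{prop_field} depends only on the shape of $X$.
This proves part~(3) of the Main Theorem.

\begin{thebibliography}{99}

\bibitem{Bergfalk}
J.~Bergfalk, \emph{Strong homology, derived limits, and set theory}, Fund. Math. \textbf{236} (2017), 71--82.

\bibitem{Bredon}
G.~E. Bredon, \emph{Sheaf theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{EH}
D.~A. Edwards and H.~M. Hastings, \emph{\v Cech and Steenrod homotopy theories with applications to geometric topology}, Lecture Notes in Mathematics 542, Springer, 1976.

\bibitem{Hu}
S.-T. Hu, \emph{Theory of retracts}, Wayne State University Press, 1965.

\bibitem{KR}
U.~H. Karimov and D.~D. Repov\v s, \emph{On nerves of fine coverings of acyclic spaces}, arXiv:1502.02129.

\bibitem{LM}
Ju.~T. Lisica and S.~Marde\v si\'c, \emph{Steenrod--Sitnikov homology for arbitrary spaces}, Bull. Amer. Math. Soc. \textbf{9} (1983), 207--210.

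\bibitem{Mar96}
S.~Marde\v si\'c, \emph{Nonvanishing derived limits in shape theory}, Topology \textbf{35} (1996), 521--532.

\bibitem{Mar}
S.~Marde\v si\'c, \emph{Strong shape and homology}, Springer Monographs in Mathematics, Springer, 2000.

\bibitem{MP88}
S.~Marde\v si\'c and A.~V. Prasolov, \emph{Strong homology is not additive}, Trans. Amer. Math. Soc. \textbf{307} (1988), 725--744.

\bibitem{MP98}
S.~Marde\v si\'c and A.~V. Prasolov, \emph{On strong homology of compact spaces}, Topology Appl. \textbf{82} (1998), 327--354.

\bibitem{MS}
S.~Marde\v si\'c and J.~Segal, \emph{Shape theory}, North-Holland Mathematical Library 26, North-Holland, 1982.

\bibitem{Massey}
W.~S. Massey, \emph{Homology and cohomology theory}, Marcel Dekker, 1978.

\bibitem{Melikhov}
S.~A. Melikhov, \emph{Lim colim versus colim lim.~I}, arXiv:1809.00023.

\bibitem{Mitchell}
B.~Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973), 233--238.

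\bibitem{RS}
C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{Spaltenstein}
N.~Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. \textbf{65} (1988), 121--154.

\end{thebibliography}

\end{document}
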